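# A SHARP CRITERION FOR EXISTENCE AND UNIQUENESS OF POSITIVE SOLUTIONS OF QUASILINEAR LOGISTIC EQUATIONS

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction and Main Results
2. Generalized principal eigenvalue
3. Comparison principle
4. Existence/Nonexistence and Uniqueness
5. Sharpness and counterexamples

ABSTRACT. We consider the equation
$$-\Delta_p u+V(x)u^{p-1}+b(x)g(u)=0\quad\text{in }\mathbb R^N,\qquad p>1,$$
where $h(s)=g(s)/s^{p-1}$ increases from $0$. When $V$ is positive near infinity, Nguyen and Vo showed that the sign of the generalized principal eigenvalue decides whether there is a positive solution in a certain growth class, and that this solution is unique. We determine when the sign condition on $V$ can be removed. For $b\equiv1$, $N\ge2$ and $\theta=\min\{p,2\}$, the eigenvalue criterion for bounded solutions is valid for every potential bounded from below if and only if
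$$\int_0^1\Big(\frac{h(s)^{N/\theta-1}}{s^p}\Big)^{\frac1{N-1}}\frac{ds}{s}=\infty .$$
Under mild conditions on $h$, this integral also decides uniqueness among all positive solutions. For $g(s)=s^q$ the condition reads $(q+1)(N-\theta)\le Np$, so the threshold is not the Sobolev exponent when $p>2$. Slowly decaying $b$ is covered as well. For potentials that are positive near infinity we find the optimal growth class and decay rate for every $p>1$.

## 1. Introduction and Main Results

### 1.1. Introduction

This paper concerns positive solutions of
$$-\Delta_p u+V(x)u^{p-1}+b(x)g(u)=0\quad\text{in }\mathbb R^N. \tag{1.1}$$
Throughout, $p>1$, $V,b\in L^\infty_{\rm loc}(\mathbb R^N)$, $\inf V>-\infty$, $b\ge0$ and $b\not\equiv0$. Let $\mathcal H$ be the set of continuous, strictly increasing functions on $[0,\infty)$ that vanish at $0$. We always assume that
$$g(s)=s^{p-1}h(s),\qquad h\in\mathcal H .$$

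A *solution* is a nonnegative $u\in W^{1,p}_{\rm loc}$ with $g(u)\in L^1_{\rm loc}$ that satisfies (1.1) in distributions. It is of class $C^1$, and it is either positive or identically zero [17, 18]. *Subsolutions* and *supersolutions* are understood weakly and are locally Lipschitz. We write $\mathcal K_V[u]=-\Delta_pu+Vu^{p-1}$, and
$$\lambda(V)=\sup\{\lambda:\ \mathcal K_V[\varphi]\ge\lambda\varphi^{p-1}\text{ for some positive }\varphi\in W^{1,p}_{\rm loc}(\mathbb R^N)\}$$
for the *generalized principal eigenvalue*.

Nguyen and Vo [11, Theorems 1.3 and 1.4] treated $V=\beta\Phi-a$ with $V\ge m|x|^{-\alpha}$ near infinity, where $m>0$ and $0\le\alpha\le p$, under a saturation condition. They showed that a positive solution in a class $\mathcal S_p$ exists exactly when $\lambda(V)<0$, and that it is unique. For $p\ge2$ the class $\mathcal S_p$ is defined by an explicit growth bound. For $p<2$ it contains only functions that vanish at infinity.

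Without a sign condition on $V$, the problem has been studied mostly for $p=2$; see [3, 4, 12]. The closest work is that of Rossi and Tough [16], which also allows Dirichlet domains, variable diffusion matrices and general reactions $f(x,u)$. Applied to (1.1) with $p=2$, bounded coefficients and $\inf b>0$, it gives the following for $N\le2+4/\ell$.

- If $h(s)\ge cs^\ell$, a bounded positive solution exists exactly when $\lambda(V)<0$.
- If $h(s_2)-h(s_1)\ge c(s_2-s_1)^\ell$ for $s_1<s_2$, which forces $\ell\ge1$, this solution is unique.

For $N>2+4/\ell$ they give counterexamples with Hardy-type potentials.

Our main contributions are:

- a necessary and sufficient condition on $g$ for the eigenvalue criterion to hold for all potentials, for every $p>1$;
- uniqueness with no restriction on the growth of solutions;
- the optimal class and decay rate in the setting of [11].

We use two alternative hypotheses at infinity.

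**(H1)** There are $\sigma\in[0,p)$ and $c_0,s_0,R_0>0$ such that, for a.e. $|x|\ge R_0$,
$$b\ge c_0|x|^{-\sigma},\qquad V\ge-c_0^{-1}|x|^{-\sigma},\qquad V+h(s_0)b\ge0 .$$

**(H2)** There are $\alpha\in[0,p]$ and $m,R_0>0$ such that $V\ge m|x|^{-\alpha}$ for a.e. $|x|\ge R_0$.

When $h$ is unbounded, the third inequality in (H1) follows from the first two. In that case (H1) with $\sigma=0$ only says that $b$ is bounded away from zero near infinity.

In both settings the existence criterion will be
$$\lambda(V)<0\le\lambda(V+h(s)b)\quad\text{for some }s>0. \tag{1.2}$$
Two-sided conditions of this type go back to [5, 6] in bounded domains. If $V+h(s)b\ge0$ in all of $\mathbb R^N$ for some $s$, then (1.2) reduces to $\lambda(V)<0$.

For $\sigma$ as in (H1), set
$$\theta=\min\{p,2\},\qquad \nu=\max\Big\{\theta,\ \frac{p(N-\sigma)}{p-\sigma}\Big\}.$$
Thus $\nu=N$ when $\sigma=0$ and $N\ge2$. Let $\mathcal D$ be the set of all $k\in\mathcal H$ such that
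$$\int_0^1\Big(\frac{k(s)^{\nu/\theta-1}}{s^p}\Big)^{\frac1{\nu-1}}\frac{ds}s=\infty. \tag{1.3}$$
This set is invariant under $k\mapsto c_1k(c_2\,\cdot)$ for $c_1,c_2>0$, and it equals $\mathcal H$ if $\nu=\theta$. Two further conditions will appear.

**(H3)** For every $t>1$ there is $k\in\mathcal D$ with $h(ts)-h(s)\ge k(s)$ for all small $s>0$.

**(H4)** $\int_1^\infty\Gamma(s)^{-1/p}ds<\infty$, where $\Gamma(s)=\int_0^sg$.

Condition (H3) holds whenever $h\in\mathcal D$ and $\liminf_{s\to0}h(ts)/h(s)>1$ for every $t>1$. Condition (H4) is that of Keller and Osserman [7, 10].

**Theorem 1.1.** *Assume $p>1$, (H1) and $h\in\mathcal D$.*

1. *Equation (1.1) has a bounded positive solution if and only if (1.2) holds.*
2. *If (H3) holds, there is at most one bounded positive solution.*
3. *If (H4) holds, every positive solution is bounded.*

The condition $h\in\mathcal D$ is necessary, both for the criterion and for uniqueness.

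**Theorem 1.2.** *Assume $p>1$, $\sigma\in[0,p)$ and $h\in\mathcal H\setminus\mathcal D$. There are $B>0$ and radial potentials $V_0,V_1$ such that, with $b=B(1+|x|)^{-\sigma}$,*
$$|V_i|\le C(1+|x|)^{-\sigma},\qquad V_i+h(1)b\ge0,\qquad\lambda(V_1)<0\le\lambda(V_0),$$
*and (1.1) has a continuum of positive solutions tending to $0$ at infinity, both for $V=V_0$ and for $V=V_1$.*

When $\sigma=0$, a dilation reduces these examples to $b\equiv1$. Taking $h(s)=s^{q+1-p}$ in the two theorems gives the following.

**Corollary 1.3.** *Let $q>p-1$. The following are equivalent.*

(i) *For every $V\in L^\infty_{\rm loc}$ bounded from below, the equation $-\Delta_pu+Vu^{p-1}+u^q=0$ in $\mathbb R^N$ has exactly one positive solution if $\lambda(V)<0$, and none if $\lambda(V)\ge0$.*

(ii) *$(q+1)(N-\min\{p,2\})\le Np$.*

**Remark 1.** For $p\le2$, condition (ii) says that $q+1$ is at most the Sobolev exponent. For $p>2$ and $N\ge3$ the threshold is the smaller number $Np/(N-2)$, which is finite even when $p\ge N$.

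For $p=2$ and $\sigma=0$, the hypotheses of [16] quoted above imply $h\in\mathcal D$ and (H3), respectively. Theorem 1.1 goes further in this case too. It gives uniqueness for $g=s^{1+\ell}$ with $\ell<1$ in the whole range $N\le2+4/\ell$. It also resolves the borderline: if $N=6$ and $g(s)=s^2|\log s|^{-\gamma}$ near $0$, then the criterion and the uniqueness of bounded solutions hold for all admissible potentials exactly when $\gamma\le5/2$.

**Remark 2.** One would like to drop (H3) from Theorem 1.1(2). Proposition 5.2 shows that this is impossible. For functions $h\in\mathcal D$ that violate (H3), we do not characterize uniqueness. We also do not treat $\sigma\ge p$ or domains other than $\mathbb R^N$.

We turn to (H2), where $b$ may vanish near infinity and a growth restriction is unavoidable. For $\alpha<p$, put
$$\Psi_\pm(r)=r^{-\kappa}e^{\pm\omega r^{1-\alpha/p}},\qquad\omega=\frac p{p-\alpha}\Big(\frac m{p-1}\Big)^{1/p},\qquad\kappa=\frac{N-1}{p(p-1)}-\frac\alpha{p^2}.$$
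For $\alpha=p$, put $\Psi_\pm(r)=r^{\gamma_\pm}$, where $\gamma_-<0<\gamma_+$ are the two roots of
$$|\gamma|^{p-2}\gamma\,\big((p-1)\gamma+N-p\big)=m. \tag{1.4}$$
Define
$$\mathcal S=\Big\{u>0:\ \liminf_{r\to\infty}\ \Psi_+(r)^{-1}\max_{|x|=r}u=0\Big\}.$$

**Theorem 1.4.** *Assume $p>1$ and (H2).*

1. *Equation (1.1) has a solution in $\mathcal S$ if and only if (1.2) holds. This solution is unique, and it is at most $C\Psi_-(|x|)$ for large $|x|$.*
2. *Both rates are optimal. Let $V=m|x|^{-\alpha}$ for $|x|\ge R_0$, let $g(s)=s^q$ with $q>p-1$, and let $b=\chi_{B_{R_1}}$ with $R_1$ large. Then for every large $K$ there is a positive solution with $u/\Psi_+\to K$ at infinity. Moreover, every positive solution is at least $c\Psi_-(|x|)$ for large $|x|$, for some $c>0$.*

**Remark 3.** For $p<2$, the class $\mathcal S$ replaces the decaying functions of [11] by functions of exponential or polynomial growth. For $p\ge2$, the exponents $\overline\omega$ and $\gamma_0$ of [11, (1.8), (1.9)] satisfy $\omega=(N/2)^{1/p}\overline\omega$ and $\gamma_+>\gamma_0$. (For $N=1$, part 2 shows that $\overline\omega$ has to be lowered to $\omega$.) The saturation condition is replaced by the necessary condition in (1.2). Integral growth estimates with sharp exponential constants for subsolutions of $\mathcal K_V$ are proved in [1], and related Phragmén–Lindelöf principles in [9].

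### 1.2. Organization of the paper and strategy of the proofs

Section 2 derives existence from (1.2).

Section 3 contains the main step, a comparison principle with no decay assumption. We start from Picone's identity [2, 6], in the quantitative form of [13], and truncate the ratio of the two functions. As in [1, 15], this leads to a differential inequality for a localized energy. We then split the solution at a height that depends on the energy itself, and this choice produces (1.3).

Section 4 proves Theorem 1.1 and Theorem 1.4(1).

Section 5 constructs the counterexamples. For $p>2$ they use a ground state that oscillates at unit scale. Around such a state the $p$-Laplacian acts on slow perturbations like a linear operator, which explains the exponent $\theta=2$.

Primes on exponents denote Hölder conjugates. The letters $c,C$ denote positive constants that may change from line to line.

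## 2. Generalized principal eigenvalue

We use three known facts.

**(F1)** [11, Theorem 1.2] The number $\lambda(V)$ is the infimum of $Q_V(\phi)=\int(|\nabla\phi|^p+V|\phi|^p)$ over $\phi\in C^1_c$ with $\|\phi\|_p=1$. It is also the limit of the Dirichlet principal eigenvalues of $\mathcal K_V$ in $B_R$ as $R\to\infty$. There is a positive $\varphi\in C^1(\mathbb R^N)$ with $\mathcal K_V[\varphi]=\lambda(V)\varphi^{p-1}$.

**(F2)** If $0\le\underline u\le\overline u$ are a subsolution and a supersolution of (1.1), there is a solution between them. One solves in balls [8] and passes to the limit by the estimates of [18]. The minimum of two supersolutions is a supersolution.

**(F3)** Let $W\ge0$. If $\mathcal K_W[v]\le0\le\mathcal K_W[u]$ in a bounded domain and $v\le u$ on its boundary, then $v\le u$ inside, as one sees by testing with $(v-u)_+$. Adding a positive constant to $u$ preserves $\mathcal K_W[u]\ge0$.

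For $X,Y\in\mathbb R^N$, write $A(X)=|X|^{p-2}X$, $S=|X|+|Y|$ and
$$G=S^{p-2}|X-Y|^2,\qquad \mathcal B(X,Y)=|X|^p+(p-1)|Y|^p-pA(Y)\cdot X,$$
with $G=0$ if $S=0$. We need the standard inequalities (cf. [13])
$$\mathcal B(X,Y)\ge cG,\qquad(A(X)-A(Y))\cdot(X-Y)\ge cG,\qquad|A(X)-A(Y)|\le CS^{p-2}|X-Y|. \tag{2.1}$$
If $|Y|>2|X|$ then $|X-Y|\ge S/3$. Hence, in all cases,
$$S^p\le C(|X|^p+G). \tag{2.2}$$

The next lemma is a form of the ground state alternative of [14].

**Lemma 2.1.** *If $\lambda(U)\ge0$ and $\varepsilon,R>0$, then $\lambda(U+\varepsilon b-\mu\chi_{B_R})\ge0$ for some $\mu>0$.*

*Proof.* We may enlarge $R$ so that $b\not\equiv0$ in $B_R$. Take a positive $\varphi\in C^1$ with $\mathcal K_U[\varphi]\ge0$, and let $Y=\nabla\log\varphi$. For a compactly supported Lipschitz $\phi\ge0$, the test function $\phi^p\varphi^{1-p}$ gives $Q_U(\phi)\ge\int\mathcal B(\nabla\phi,\phi Y)$. So it suffices to find $\mu>0$ with
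$$\mu\int_{B_R}\phi^p\le\int_{B_R}\big(\mathcal B(\nabla\phi,\phi Y)+\varepsilon b\phi^p\big).$$

If there is none, the right side tends to $0$ along a sequence $\phi_n\ge0$ with $\|\phi_n\|_{L^p(B_R)}=1$. As $Y$ is bounded in $B_R$, this sequence is bounded in $W^{1,p}(B_R)$. A subsequence converges weakly there, and strongly in $L^p$, to some $\phi\not\equiv0$. By lower semicontinuity, $\nabla\phi=\phi Y$ and $b\phi=0$ in $B_R$. The first identity makes $\phi$ a positive multiple of $\varphi$, which contradicts the second. □

**Proposition 2.2.** *Assume $V+h(s_0)b\ge0$ outside $B_{R_0}$ for some $s_0,R_0>0$. If (1.2) holds, then (1.1) has a bounded positive solution.*

*Proof.* Take $s$ as in (1.2), fix $s_1>\max\{s,s_0\}$, and put $U=V+h(s_1)b$. By Lemma 2.1 and (F1), there are $\mu>0$ and a positive $\varphi\in C^1$ with $\mathcal K_U[\varphi]\ge\mu\chi_{B_{R_0}}\varphi^{p-1}$. Since $U\ge0$ outside $B_{R_0}$, we have $\mathcal K_U[\varphi+\varepsilon]\ge0$ in $\mathbb R^N$ for small $\varepsilon>0$.

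Choose $M>\varepsilon+\sup_{B_{R_0}}\varphi$. The constant $M$ is a supersolution of $\mathcal K_U$ outside $\overline B_{R_0}$. Therefore
$$\overline u=\frac{s_1}\varepsilon\min\{\varphi+\varepsilon,M\}$$
satisfies $\mathcal K_U[\overline u]\ge0$ in $\mathbb R^N$. As $\overline u\ge s_1$, it is a bounded supersolution of (1.1).

Since $\lambda(V)<0$, the principal eigenvalue of $\mathcal K_V$ in some ball is negative. Extend the corresponding positive eigenfunction by zero. Because $h(0)=0$, a small multiple of it is a subsolution of (1.1) lying below $s_1$. Now apply (F2). □

## 3. Comparison principle

In this section $u,v$ are positive and locally Lipschitz, $f_1,f_2\in L^\infty_{\rm loc}$, and
$$\mathcal K_{V+f_1}[v]\le0\le\mathcal K_{V+f_2}[u],\qquad f_1\ge0,\qquad f_1\ge f_2\ \text{ in }\mathcal O:=\{v>u\}. \tag{3.1}$$
We set
$$X=\nabla\log v,\quad Y=\nabla\log u,\quad\psi=\min\{(\log(v/u))_+,1\},\quad H=v^p\big(G\chi_{\mathcal O}+(f_1-f_2)\psi\big)\ge0 .$$

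**Lemma 3.1.** *For all compactly supported Lipschitz functions $\eta,\phi\ge0$,*
$$\int H\eta\le C\int\psi v^p|A(X)-A(Y)|\,|\nabla\eta|, \tag{3.2}$$
$$\int H\phi^p\le C\int\big(v|\nabla v|^{p-1}\phi^{p-1}|\nabla\phi|+v^p|\nabla\phi|^p\big), \tag{3.3}$$
$$\int|\nabla v|^p\phi^p\le C\int v^p\big(V_-\phi^p+|\nabla\phi|^p\big). \tag{3.4}$$
*If $H=0$ a.e. and $f_1>f_2$ a.e. in $\mathcal O\cap\{b>0\}$, then $v\le u$.*

*Proof.* Test the inequality for $v$ with $v\psi\eta$ and the inequality for $u$ with $v^pu^{1-p}\psi\eta$. Subtracting, we obtain
$$\int v^p\eta\Big[\psi\,\mathcal B(X,Y)+(A(X)-A(Y))\cdot\nabla\psi+(f_1-f_2)\psi\Big]\le-\int\psi v^p(A(X)-A(Y))\cdot\nabla\eta .$$
We have $\nabla\psi=(X-Y)\chi_{\{0<\psi<1\}}$ a.e. At each point of $\mathcal O$, either $0<\psi<1$ or $\psi=1$. By (2.1), the first two terms in the bracket therefore add up to at least $cG\chi_{\mathcal O}$. This proves (3.2).

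By (2.2),
$$\psi v^p|A(X)-A(Y)|\le Cv\big(|\nabla v|^{p-1}+H^{1/p'}\big). \tag{3.5}$$
Taking $\eta=\phi^p$ and using Young's inequality gives (3.3). Estimate (3.4) is Caccioppoli's inequality, obtained with the test function $v\phi^p$.

If $H=0$, then $\nabla\psi=0$ a.e., so $\psi$ is constant. If this constant were positive, we would have $\mathcal O=\mathbb R^N$ and $f_1=f_2$ a.e. This is excluded because $b\not\equiv0$. □

We next rewrite (1.3). For $k\in\mathcal H$ and $t\ge0$, define
$$s_k(t)=\max\{s\in(0,1]:\ t^{\nu-1}s^pk(s)^{1/\theta'}\le1\},\qquad\xi_k(t)=k(s_k(t))^{1/\theta}. \tag{3.6}$$
Both functions are positive, continuous and nonincreasing, and they tend to $0$ at infinity.

**Lemma 3.2.** *A function $k\in\mathcal H$ belongs to $\mathcal D$ if and only if $\int_0^\infty\xi_k\,dt=\infty$.*

*Proof.* Let $T(s)=(s^pk(s)^{1/\theta'})^{-1/(\nu-1)}$, so that $s_k$ is the inverse of $T$ on $[T(1),\infty)$. Put
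$$P(s)=k(s)^{1/\theta}T(s)=\big(k(s)^{\nu/\theta-1}s^{-p}\big)^{1/(\nu-1)}.$$
The substitution $t=T(s)$ gives, with a Stieltjes integral on the right,
$$(\nu-1)\int_{T(1)}^\infty\xi_k\,dt=p\int_0^1P\,\frac{ds}s+\frac1{\theta'}\int_0^1P\,d\log k .$$
So (1.3) implies that $\int\xi_k$ diverges.

If (1.3) fails, then $\nu>\theta$. Integrating $(\nu-1)\,dP=(\nu/\theta-1)P\,d\log k-pP\,ds/s$ over $[\varepsilon,1]$ yields
$$(\nu/\theta-1)\int_\varepsilon^1P\,d\log k\le(\nu-1)P(1)+p\int_0^1P\,\frac{ds}s .$$
Hence $\int\xi_k<\infty$. □

From now on we write
$$\Lambda(x)=(1+|x|)^{-\sigma/p},\qquad\varrho(x)=\int_0^{|x|}(1+r)^{-\sigma/p}dr .$$
Then $|\nabla\varrho|=\Lambda$ and $1+\varrho\asymp(1+|x|)^{1-\sigma/p}$. With $r=|x|$ and $\nu_0=p(N-\sigma)/(p-\sigma)\le\nu$, we have
$$\Lambda^pr^{N-1}dr=r^{N-1}\Lambda^{p-1}d\varrho,\qquad r^{N-1}\Lambda^{p-1}\asymp\varrho^{\nu_0-1}\quad\text{for }r\ge1. \tag{3.7}$$

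**Theorem 3.3.** *Assume (H1) and (3.1). Suppose that $v$ is bounded and that $f_1-f_2\ge b\,k(v)$ in $\mathcal O$ for some $k\in\mathcal D$. Then $v\le u$ in $\mathbb R^N$.*

*Proof.* By Lemma 3.1 it suffices to show that $H=0$ a.e. Suppose not.

*Step 1: A localized energy.* For $\tau\ge1$, put
$$\eta_\tau=(1+e^{\varrho-\tau})^{-1},\qquad\zeta_\tau=\partial_\tau\eta_\tau=\eta_\tau(1-\eta_\tau).$$
These weights satisfy
$$|\nabla\eta_\tau|=\Lambda\zeta_\tau,\qquad|\nabla\zeta_\tau|\le\Lambda\zeta_\tau,\qquad\tfrac14e^{-|\varrho-\tau|}\le\zeta_\tau\le e^{-|\varrho-\tau|}.$$
By (3.7), $\int\Lambda^p\zeta_\tau\le C\tau^{\nu-1}$.

As $v$ is bounded, (3.3) and (3.4) give $\int_{B_R}(|\nabla v|^p+H)\le CR^N$ for $R\ge1$. Together with (3.5), this allows us to use $\eta_\tau$ and $\zeta_\tau$ as cutoff functions, by truncation and dominated convergence. It also shows that
$$E(\tau)=\int H\eta_\tau$$
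is of class $C^1$ and grows at most polynomially. Since $H\not\equiv0$, we have $E>0$ and
$$E'(\tau)=\int H\zeta_\tau\ge ce^{-\tau}. \tag{3.8}$$

*Step 2: With $Z(\tau)=\int\Lambda^p\psi v^p\zeta_\tau$, we claim that*
$$E\le C(E')^{1/\theta'}(Z+E')^{1/\theta}. \tag{3.9}$$

If $p\le2$, then (2.1) and $|X-Y|\le S$ give $|A(X)-A(Y)|\le CG^{1/p'}$. So (3.9) follows from (3.2), Hölder's inequality and $\psi^p\le\psi$.

Let $p>2$. Then $|A(X)-A(Y)|\le CG^{1/2}S^{(p-2)/2}$. By (2.2), $\Lambda^2S^{p-2}\le\Lambda^p+C(|X|^p+G)$. Hence (3.2) and the Cauchy–Schwarz inequality give
$$E\le C(E')^{1/2}\Big(Z+E'+\int\psi^2v^p|X|^p\zeta_\tau\Big)^{1/2}.$$
To estimate the last integral, test the inequality for $v$ with $v\psi^2\zeta_\tau$. As $V+f_1\ge-C\Lambda^p$, we get
$$\int\psi^2v^p|X|^p\zeta_\tau\le\int v^p\zeta_\tau\big(C\Lambda^p\psi^2+2\psi|X|^{p-1}|X-Y|+\psi^2\Lambda|X|^{p-1}\big).$$
By Young's inequality,
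$$2\psi|X|^{p-1}|X-Y|\le\tfrac14\psi^2|X|^p+4G\chi_{\mathcal O},\qquad\Lambda|X|^{p-1}\le\tfrac14|X|^p+C\Lambda^p .$$
Thus $\int\psi^2v^p|X|^p\zeta_\tau\le C(Z+E')$, and (3.9) follows.

*Step 3: Splitting at height $s$.* Let $0<s\le1$. We divide the integral $Z$ into three parts.

- The ball $B_{R_0}$ contributes at most $Ce^{-\tau}$, which is at most $CE'$ by (3.8).
- The set $\{v\le s\}$ contributes at most $Cs^p\tau^{\nu-1}$.
- On the remaining set $\Lambda^p\le Cb$ and $k(v)\ge k(s)$, so $\Lambda^p\psi v^p\le CH/k(s)$. This set contributes at most $CE'/k(s)$.

Since $k(s)\le k(1)$, we conclude that
$$E\le C(E')^{1/\theta'}\Big(s^p\tau^{\nu-1}+\frac{E'}{k(s)}\Big)^{1/\theta}, \tag{3.10}$$
with $C$ independent of $s$ and $\tau$.

*Step 4: The choice of $s$.* Put $y(\tau)=\tau E(\tau)^{-1/(\nu-1)}$. Choose $s=s_k(y(\tau))$ and write $\xi=\xi_k(y(\tau))$. By (3.6), $k(s)=\xi^\theta$ and $s^p\tau^{\nu-1}\le E\xi^{1-\theta}$. In terms of $z=E'/(E\xi)$, inequality (3.10) becomes
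$$1\le Cz^{1/\theta'}(1+z)^{1/\theta}.$$
So $z\ge c$, that is,
$$\frac{E'(\tau)}{E(\tau)}\ge c\,\xi_k(y(\tau))\qquad(\tau\ge1). \tag{3.11}$$

Since $E$ increases, $y'\le E^{-1/(\nu-1)}$. Therefore
$$\frac d{d\tau}\int_0^{y(\tau)}\xi_k\,dt\le C\,E^{-1-\frac1{\nu-1}}E' .$$
The right side is integrable on $(1,\infty)$, so $\int_0^{y(\tau)}\xi_k$ stays bounded. By Lemma 3.2, $y$ is bounded. Then (3.11) forces $E$ to grow exponentially, which contradicts Step 1. □

## 4. Existence/Nonexistence and Uniqueness

### 4.1. A-priori estimate under (H1)

**Proposition 4.1.** *If (H1) and (H4) hold, every positive solution $u$ of (1.1) is bounded.*

*Proof.* We follow the classical argument of [7, 10]. By (H4), $h$ is unbounded. So there are $s_1,c>0$ with
$$Vs^{p-1}+bg(s)\ge c|x|^{-\sigma}g(s)\qquad\text{for }s\ge s_1,\ |x|\ge R_0 .$$
Define an increasing function $w$ by
$$t=\int_{s_1}^{w(t)}\big[p'(\Gamma(s)-\Gamma(s_1))\big]^{-1/p}ds .$$
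By (H4), $w$ blows up at a finite time $t_*$. It satisfies $w(0)=s_1$, $w'(0)=0$ and $((w')^{p-1})'=g(w)$. In particular $w'(t)^{p-1}\le tg(w(t))$.

Let $\rho=|x_0|/2$ and $\widetilde w(x)=w(t_*|x-x_0|/\rho)$. Since $\sigma<p$, for large $|x_0|$ we have
$$\Delta_p\widetilde w\le N(t_*/\rho)^pg(\widetilde w)\le c|x|^{-\sigma}g(\widetilde w)\quad\text{in }B_\rho(x_0).$$
The function $(u-\widetilde w)_+$ has compact support in this ball, and $\Delta_pu\ge c|x|^{-\sigma}g(u)$ where it is positive. Using it as a test function gives $u\le\widetilde w$. Hence $u(x_0)\le s_1$ for all large $|x_0|$. □

### 4.2. A-priori estimate under (H2)

Let $W=m|x|^{-\alpha}$. For a positive radial function $\varphi$, with $F=A(\varphi'/\varphi)$, we have
$$\frac{\Delta_p\varphi}{\varphi^{p-1}}=F'+\frac{N-1}rF+(p-1)|F|^{p'}. \tag{4.1}$$

**Lemma 4.2.** *There are $R_1\ge\max\{R_0,1\}$ and positive radial functions $\overline\Psi_\pm,\underline\Psi_\pm$ on $\{|x|\ge R_1\}$ such that*
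$$\mathcal K_W[\underline\Psi_\pm]\le0\le\mathcal K_W[\overline\Psi_\pm],\qquad\overline\Psi_\pm/\Psi_\pm\to1,\qquad\underline\Psi_\pm/\Psi_\pm\to1 .$$
*Moreover, $\underline\Psi_+$ is increasing and $\underline\Psi_+\le\overline\Psi_+$.*

*Proof.* If $\alpha=p$, then $\mathcal K_W[\Psi_\pm]=0$ by (1.4) and (4.1), and we take $\Psi_\pm$ themselves.

If $\alpha<p$, put $\delta=1-\alpha/p$ and $\mu=\omega\delta$. For $\beta\in\mathbb R$, let $\varphi=\Psi_\pm\exp(\mp\beta\omega r^{-\delta})$. Then
$$\varphi'/\varphi=\pm\mu r^{\delta-1}\big(1\mp\kappa\mu^{-1}r^{-\delta}+\beta r^{-2\delta}\big).$$
Expanding (4.1) gives
$$\frac{\Delta_p\varphi}{\varphi^{p-1}}=mr^{-\alpha}\pm\mu^{p-1}\Big(N-1-\frac\alpha{p'}-p(p-1)\kappa\Big)r^{-\alpha-\delta}+(pm\beta+C_\pm)r^{-\alpha-2\delta}+O(r^{-\alpha-3\delta}),$$
where the real numbers $C_\pm$ do not depend on $\beta$. The second term vanishes by the choice of $\kappa$. Take $\beta$ large and negative for $\overline\Psi_\pm$, take $\beta$ large and positive for $\underline\Psi_\pm$, and then take $R_1$ large. □

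**Proposition 4.3.** *If (H2) holds, every solution $v\in\mathcal S$ of (1.1) satisfies $v\le C\Psi_-(|x|)$ for large $|x|$.*

*Proof.* We have $\mathcal K_W[v]\le0$ outside $B_{R_1}$. Let $M=\max_{|x|=R_1}v$ and $\varepsilon>0$. Since $v\in\mathcal S$, the inequality $v\le M+\varepsilon\overline\Psi_+$ holds on the boundary of annuli $B_{r_n}\setminus B_{R_1}$ with $r_n\to\infty$. By (F3) it holds inside. Letting $\varepsilon\to0$, we see that $v$ is bounded.

Next, let $|x_0|\ge2R_1$, $\rho=|x_0|/2$ and $z=1+\varepsilon_0(|x-x_0|/\rho)^{p'}$. For a small $\varepsilon_0>0$ independent of $x_0$,
$$\Delta_pz=N(\varepsilon_0p')^{p-1}\rho^{-p}\le m(3\rho)^{-p}\le Wz^{p-1}\quad\text{in }B_\rho(x_0).$$
By (F3), $v(x_0)\le(1+\varepsilon_0)^{-1}\sup_{|x|\ge\rho}v$. Taking the upper limit as $|x_0|\to\infty$ shows that $v\to0$ at infinity.

Finally, choose $C$ with $v\le C\overline\Psi_-$ on $\partial B_{R_1}$. Then (F3) gives $v\le C\overline\Psi_-+\varepsilon$ outside $B_{R_1}$ for every $\varepsilon>0$. □

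### 4.3. Proofs of Theorem 1.1 and Theorem 1.4(1)

**Proof of Theorem 1.1.** (1) If (1.2) holds, Proposition 2.2 gives a bounded positive solution.

Conversely, let $v$ be such a solution and put $s=\sup v$. Then $\mathcal K_{V+h(s)b}[v]\ge0$, so $\lambda(V+h(s)b)\ge0$. Suppose that $\lambda(V)\ge0$, and take $\varphi$ from (F1). Apply Theorem 3.3 with $u=\varepsilon\varphi$, $f_1=bh(v)$, $f_2=0$ and $k=h$. It gives $v\le\varepsilon\varphi$ for every $\varepsilon>0$, which is impossible.

(2) Let $u,v$ be bounded positive solutions, and let $t>1$. The pair $tu,v$ satisfies (3.1) with $f_1=bh(v)$ and $f_2=bh(u)$. Take $k$ from (H3). Since $v$ is bounded and $h\in\mathcal H$, there is $c>0$ such that
$$f_1-f_2\ge b\big(h(v)-h(v/t)\big)\ge c\,b\,k(v/t)\quad\text{in }\{v>tu\}.$$
The function $c\,k(\cdot/t)$ belongs to $\mathcal D$, so Theorem 3.3 gives $v\le tu$. Let $t\to1$, and exchange $u$ and $v$.

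(3) This is Proposition 4.1. □

**Proof of Theorem 1.4(1).** Bounded positive functions belong to $\mathcal S$. So existence under (1.2) follows from Proposition 2.2.

Let $v\in\mathcal S$ be a solution and $u$ any positive supersolution of (1.1). We claim that $v\le u$. Use Lemma 3.1 with $f_1=bh(v)$ and $f_2=bh(u)$. Apply (3.3) with a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Then apply (3.4) with a cutoff supported in $B_{4R}\setminus B_{R/2}$, where $V_-=0$ for large $R$. By Proposition 4.3,
$$\int_{B_R}H\le CR^{-p}\int_{B_{4R}\setminus B_{R/2}}v^p\le CR^{N-p}\Psi_-(R/2)^p .$$
The right side tends to $0$. This is clear for $\alpha<p$. For $\alpha=p$, equation (1.4) gives $(p-1)|\gamma_-|>N-p$, and hence $p|\gamma_-|>N-p$. Thus $H=0$, and the claim follows.

Uniqueness is now immediate. If $\lambda(V)\ge0$, the claim applied to $u=\varepsilon\varphi$, with $\varphi$ from (F1), excludes solutions in $\mathcal S$. Every solution in $\mathcal S$ is bounded, so the second inequality in (1.2) is necessary as before. □

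## 5. Sharpness and counterexamples

### 5.1. Construction of subsolutions

Let $J(t)=|t|^{p'-2}t$ be the inverse of $A$ on $\mathbb R$. Let $\varphi$ be a positive radial $C^1$ function, constant near the origin, such that $F=A(\varphi'/\varphi)$ is locally Lipschitz. Denote the right side of (4.1) by $V_\varphi$, so that $\mathcal K_{V_\varphi}[\varphi]=0$.

**Lemma 5.1.** *Let $f\ge0$ be radial and locally bounded, and put*
$$D(r)=r^{1-N}\varphi(r)^{-p}\int_0^rt^{N-1}f\varphi^p\,dt .$$
*If $\int_0^\infty\big(J(F+D)-J(F)\big)dr<\infty$, there is a positive $\underline\varphi\in C^1$ such that*
$$\underline\varphi\le\varphi,\qquad\lim_{|x|\to\infty}\underline\varphi/\varphi=1,\qquad\mathcal K_{V_\varphi+f}[\underline\varphi]\le0 .$$

*Proof.* Set
$$\underline\varphi(r)=\varphi(r)\exp\Big(-\int_r^\infty\big(J(F+D)-J(F)\big)dt\Big).$$
Then $A(\underline\varphi'/\underline\varphi)=F+D$, which is locally Lipschitz and vanishes at $0$. By (4.1) and the convexity of $|t|^{p'}$,
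$$\frac{\Delta_p\underline\varphi}{\underline\varphi^{\,p-1}}-V_\varphi\ge D'+\frac{N-1}rD+pJ(F)D=\frac{(r^{N-1}\varphi^pD)'}{r^{N-1}\varphi^p}=f .\qquad\square$$

We build $\varphi$ from a sequence $(\ell_j)_{j\ge0}$ with $\ell_0=\ell_1$ and bounded increments. For $0\le t\le1$, put
$$L(j+t)=\ell_j+(\ell_{j+1}-\ell_j)\,c_p\int_0^t\big(y(1-y)\big)^{\frac1{p-1}}dy,\qquad\varphi=e^{L(\varrho)}, \tag{5.1}$$
where $c_p$ is chosen so that $L(j+1)=\ell_{j+1}$. Then $F=\Lambda^{p-1}F_0(\varrho)$, with
$$F_0(j+t)=A\big(c_p(\ell_{j+1}-\ell_j)\big)\,t(1-t). \tag{5.2}$$
The function $F_0$ is bounded and Lipschitz, and it vanishes on $[0,1]$. Consequently $|V_\varphi|\le C\Lambda^p$. In $B_1$, the function $\varphi$ is constant and $V_\varphi=0$.

### 5.2. Proofs of Theorem 1.2 and Theorem 1.4(2)

**Proof of Theorem 1.2.** Since $h\notin\mathcal D$, we have $\nu=\nu_0>\theta$. Write $s=s_h$ and $\xi=\xi_h$. By Lemma 3.2, $\xi$ is integrable. Being nonincreasing, it satisfies $\xi(t)\le C/t$. For large $t$, (3.6) gives
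$$t^{\nu-1}s(t)^ph(s(t))=\xi(t),\qquad t^{1-\nu}s(t)^{-p}=\xi(t)^{\theta-1}. \tag{5.3}$$
The function $s$ is nonincreasing, while $t^{\nu-1}s(t)^p$ is nondecreasing. Hence
$$0\le\log s(t)-\log s(\tilde t)\le\beta:=\frac{\nu-1}p\log2\qquad\text{for }t\le\tilde t\le2t .$$

*Step 1: The ground state.* For $j\ge1$, define
$$\ell_j=\begin{cases}\log s(j)+(-1)^j(\beta+1)-C_0&\text{if }p\ge2,\\[2pt]\log s(2^i)-C_0\quad\text{for }2^i\le j<2^{i+1}&\text{if }p<2.\end{cases}$$
Put $\ell_0=\ell_1$, and let $\varphi$ be given by (5.1). For $C_0$ large,
$$c\,s(\varrho)\le\varphi\le s(\varrho).$$
In particular $\varphi\to0$ at infinity.

Take $\mu$ larger than the first Dirichlet eigenvalue of $-\Delta_p$ in $B_1$, and set
$$V_0=V_\varphi,\qquad V_1=V_\varphi-\mu\chi_{B_1}.$$
Then $\lambda(V_1)<0\le\lambda(V_0)$. Let $b=B\Lambda^p$, with $B$ so large that $V_1+h(1)b\ge0$ in $\mathbb R^N$ and $bh(\varphi/2)\ge\mu$ in $B_1$.

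*Step 2: Lemma 5.1 applies with $f=bh(\varphi)$.* By (3.7) and (5.3),
$$\int_{\mathbb R^N}f\varphi^p\le C+C\int_0^\infty\xi<\infty .$$
For large $r$ it follows that $D\le Cr^{1-N}\varphi^{-p}\le C\Lambda^{p-1}\xi(\varrho)^{\theta-1}$. Since $J(\Lambda^{p-1}t)=\Lambda J(t)$ and $\Lambda\,dr=d\varrho$, it suffices to show that
$$I=\int_1^\infty\big(J(F_0+C\xi^{\theta-1})-J(F_0)\big)dt<\infty .$$

Suppose $p\ge2$. Then $\theta=2$ and $1<p'\le2$, so the integrand is at most $C|F_0|^{p'-2}\xi$. For $j\ge1$ we have $|\ell_{j+1}-\ell_j|\ge1$, and (5.2) gives
$$\int_j^{j+1}|F_0|^{p'-2}\le C\int_0^1(t(1-t))^{p'-2}dt<\infty .$$
Hence $I\le C\sum_j\xi(j)<\infty$.

Suppose $p<2$. Then $\theta=p$ and $p'>2$, so the integrand is at most $C(|F_0|^{p'-2}\xi^{p-1}+\xi)$. Now $F_0$ is bounded and is supported in the intervals $[2^i-1,2^i]$, $i\ge1$. Hence
$$I\le C\sum_i2^{-i(p-1)}+C\int_1^\infty\xi<\infty .$$

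*Step 3: The solutions.* Let $\frac12\le\varepsilon\le1$, and let $V$ be $V_0$ or $V_1$. We have $V\le V_\varphi$ and $bh(\varepsilon\underline\varphi)\le f$, so $\varepsilon\underline\varphi$ is a subsolution of (1.1). By the choice of $B$, $\varepsilon\varphi$ is a supersolution. By (F2), there is a solution $u_\varepsilon$ between them. Since $u_\varepsilon/\varphi\to\varepsilon$ at infinity, these solutions are distinct. □

**Proof of Theorem 1.4(2).** Take $R_1$ as in Lemma 4.2; any larger radius also works. Let $\underline u=\underline\Psi_+-\underline\Psi_+(R_1)$ outside $B_{R_1}$, and $\underline u=0$ inside. Since $V=W\ge0$ and $b=0$ outside $B_{R_1}$, the function $K\underline u$ is a subsolution of (1.1) for every $K>0$.

Extend $\overline\Psi_+$ to a positive radial $C^1$ function $\overline u$ on $\mathbb R^N$, by requiring $A(\overline u'/\overline u)$ to be a constant multiple of $r$ on $[0,R_1]$. By (4.1), $\mathcal K_V[\overline u]\ge-C\chi_{B_{R_1}}\overline u^{\,p-1}$. As $q>p-1$, the function $K\overline u$ is a supersolution for large $K$. By (F2), there is a solution between $K\underline u$ and $K\overline u$, and it satisfies $u/\Psi_+\to K$.

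Finally, every positive solution $u$ satisfies $\mathcal K_W[u]=0$ outside $B_{R_1}$. Choose $c>0$ with $c\underline\Psi_-\le u$ on $\partial B_{R_1}$. Since $\underline\Psi_-\to0$, (F3) gives $c\underline\Psi_-\le u+\varepsilon$ outside $B_{R_1}$ for every $\varepsilon>0$. □

### 5.3. Hypothesis (H3) cannot be omitted

**Proposition 5.2.** *Let $p=2$, $N=6$ and $b\equiv1$. There are $h\in\mathcal D$ with $h(s)\asymp s$ and $V\in L^\infty(\mathbb R^6)$ such that (1.1) has two bounded positive solutions.*

*Proof.* Put $a_i=(2/7)^i$. Let $h(0)=0$ and $h(s)=s$ for $s\ge1$. On $(0,1]$, let $h$ be piecewise linear with nodes
$$h(a_i)=a_i\quad(i\ge0),\qquad h(2a_i)=a_i+a_i^2\quad(i\ge1).$$
Then $h\in\mathcal H$ and $h(s)\asymp s$, so $h\in\mathcal D$.

Define $\varphi$ by (5.1), with $\sigma=0$, $\ell_0=0$ and $\ell_j=\log a_i$ for $2^i\le j<2^{i+1}$. Let $V=V_\varphi-h(\varphi)$. Then $\varphi$ is a solution of (1.1), and $2\varphi$ is a supersolution.

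Put $f=h(2\varphi)-h(\varphi)$. For $i\ge1$, we have $f=a_i^2$ on $[2^i,2^{i+1}-1]$ and $f\le Ca_i$ on $[2^{i+1}-1,2^{i+1}]$. Hence
$$\int f\varphi^2\le C\sum_i\big(2^{6i}a_i^4+2^{5i}a_i^3\big)<\infty,\qquad\int_1^\infty D\,dr\le C\sum_i2^{-4i}a_i^{-2}<\infty .$$
So Lemma 5.1 applies. Since $V+h(2\underline\varphi)\le V_\varphi+f$, the function $2\underline\varphi$ is a subsolution. By (F2), there is a bounded solution $u$ with $u/\varphi\to2$ at infinity, and $u\ne\varphi$. □
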